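\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Bounds on the Speed of Sound for Hadronic and Quark Phases in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we derive bounds on the speed of sound of cold magnetized matter that hold for any number of occupied Landau levels. For scale-invariant quark matter with a bag constant, the speeds along and across the field obey $c_\perp^2=v_A^2+(1-v_A^2)(1+c_\parallel^2)/4$, where $v_A$ is the Alfv\'en speed. The medium is stable and causal if and only if $(1-v_A^2)/(3+v_A^2)\leqslant c_\parallel^2\leqslant 1$. Hence the transverse speed exceeds the conformal limit whenever $v_A\neq0$, and de Haas-van Alphen dips below the lower bound belong to unstable states. The lower bound is attained in phases made of magnetic domains. We extend it to hadronic matter, and for free quarks we also bound the height of every de Haas-van Alphen peak. Finally, we prove for both kinds of matter that domain phases occupy all but a vanishing fraction of the field values as $B\to0$, so that the lower bound becomes the exact equilibrium speed.
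\end{abstract}

\maketitle

\section{Introduction}

The existence of neutron stars (NS) with masses $\sim2M_\odot$ suggests that the speed of sound (SOS) of dense matter rises above the conformal value $c_s^2=1/3$ somewhere in the core \cite{BS}. The same cores may carry fields of up to $10^{18}$ G, which quantize the motion of the charged fermions and make the equation of state (EOS) anisotropic \cite{Ferrer2010}. This raises the question of how far, and in which direction, a magnetic field can move the SOS.

Ferrer and Hackebill \cite{FH} studied this question with the fixed-field derivatives
\begin{equation}\label{FH}
\left[\frac{\partial P_\parallel}{\partial\epsilon}\right]_B,\qquad \left[\frac{\partial P_\perp}{\partial\epsilon}\right]_B ,
\end{equation}
which they identified with the squared SOS along and across the field. For light fermions in the lowest Landau level (LLL) these tend to $1$ and $0$. Their numerical results are subconformal in the hadronic phase. They exceed $1/3$ in the magnetic dual chiral density wave (MDCDW) phase at $B\sim10^{18}$ G, and approach $1/3$ from below in the bag model, treated in the weak-field approximation (WFA). The definitions (\ref{FH}) have since been applied to hadronic matter \cite{Hadronic}, to the nonlocal NJL model \cite{Ferraris} and to color superconductors \cite{Azeredo}. The quark calculations show de Haas-van Alphen (dHvA) oscillations in both directions.

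In a conductor, however, a transverse compression also compresses the field. The resulting magnetosonic modes are known for a general EOS \cite{MHD}, and they have been computed for a holographic plasma \cite{GP}. Rau and Wasserman \cite{RW} found numerically that Landau quantization can make hadronic matter unstable near the level thresholds, and connected this with the formation of magnetic domains. Such domains are familiar in metals \cite{Condon,Shoenberg}, where quantum oscillations of the sound velocity have also been measured \cite{TC}, and they have been proposed for NS \cite{Domains}. To our knowledge, the range of sound speeds left to stable magnetized quark matter, and the speeds in its domain phases, have not been determined.

In this paper we determine both. The starting point is that an isotropic compression with frozen flux, $n\to\lambda^3n$ and $B\to\lambda^2B$, does not change the filling of the Landau levels. The response to it has no threshold singularities, and in scale-invariant matter it is fixed by symmetry. A similar use of scale invariance relates the phonon speeds of a conformal solid \cite{Solids} and the susceptibilities of a magnetized conformal plasma \cite{BSZ}.

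Our main result is that every stable and causal state of scale-invariant magnetized matter satisfies
\begin{equation}\label{main}
\frac{1-v_A^2}{3+v_A^2}\leqslant c_\parallel^2\leqslant1,\qquad
\frac{(1+v_A^2)^2}{3+v_A^2}\leqslant c_\perp^2\leqslant\frac{1+v_A^2}{2}.
\end{equation}
The lower ends are reached in domain phases and the upper ends in the LLL, so neither can be improved. The superconformal speed, found in \cite{FH} for a particular window of fields and densities, is thus present for every $v_A\neq0$. It is carried by the transverse wave. We also obtain the lower bounds for matter with mass scales, and prove that at weak fields they are equalities for all but a vanishing fraction of the field values.

The presentation is organized as follows. In Sec.~II we derive a sum rule and the lower bounds for a general EOS. In Sec.~III we bound the dHvA peaks and prove that domain phases dominate at weak fields. In Sec.~IV we apply these results to the three density regions of a hybrid star. Sec.~V contains our conclusions. We use natural Heaviside-Lorentz units.

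\section{The speed of sound with a frozen-in magnetic field}

\subsection{The equations of state and the normal modes}

This subsection recalls known results \cite{MHD,RW} in the form we need. Let $\epsilon(n,B)$ be the total energy density at $T=0$, including the Maxwell term, and let $n$ be the baryon density. Then
\begin{equation}\label{thermo}
d\epsilon=\mu\,dn+H\,dB,\qquad w=\mu n,\qquad P_\parallel=w-\epsilon,\qquad P_\perp=P_\parallel+BH,
\end{equation}
where $H=B-M$ and $M$ is the magnetization. These are the pressures of \cite{Ferrer2010,FH}. The composition may be either frozen or in beta equilibrium. We take $B>0$, $w>0$ and $H\geqslant0$, and define
\begin{equation}\label{abd}
a=n^2\frac{\partial^2\epsilon}{\partial n^2},\qquad b=nB\frac{\partial^2\epsilon}{\partial n\partial B},\qquad d=B^2\frac{\partial^2\epsilon}{\partial B^2},\qquad v_A^2=\frac{BH}{w+BH}.
\end{equation}

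An ideal conducting fluid conserves the current $nu^\mu$, the flux $B(u^\mu\ell^\nu-u^\nu\ell^\mu)$ and the tensor
\begin{equation}
\tau^{\mu\nu}=(w+BH)u^\mu u^\nu-P_\perp\eta^{\mu\nu}-BH\,\ell^\mu\ell^\nu .
\end{equation}
Here $\ell^\mu$ is the unit vector along the field, orthogonal to $u^\mu$. We perturb a state at rest with the field along $z$, so that $u^\mu=(1,\vec v)$ and $\ell^\mu=(v_z,\delta\vec\ell_\perp,1)$. To first order,
\begin{equation}
\partial_t\delta n=-n\nabla\cdot\vec v,\qquad \partial_t\delta B=-B\nabla_\perp\cdot\vec v_\perp,\qquad \partial_t\delta\vec\ell_\perp=\partial_z\vec v_\perp,
\end{equation}
\begin{equation}
(w+BH)\partial_t\vec v_\perp=-\nabla_\perp(n\delta\mu+B\delta H)+BH\partial_z\delta\vec\ell_\perp,\qquad w\,\partial_tv_z=-n\,\partial_z\delta\mu .
\end{equation}
The last equation uses the constraint $\partial_z\delta B+B\nabla_\perp\cdot\delta\vec\ell_\perp=0$. For a plane wave with $\vec k=(k_x,0,k_z)$, the component $v_y$ is the Alfv\'en wave, $\omega^2=v_A^2k_z^2$. The other two components obey
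\begin{equation}\label{modes}
\omega^2\begin{pmatrix}w+BH&0\\0&w\end{pmatrix}\begin{pmatrix}v_x\\v_z\end{pmatrix}
=\begin{pmatrix}(a+2b+d)k_x^2+BHk_z^2&(a+b)k_xk_z\\(a+b)k_xk_z&ak_z^2\end{pmatrix}\begin{pmatrix}v_x\\v_z\end{pmatrix}.
\end{equation}
The compressional waves along and across the field therefore have
\begin{equation}\label{speeds}
c_\parallel^2=\frac aw,\qquad c_\perp^2=\frac{a+2b+d}{w+BH}.
\end{equation}
The first expression agrees with (\ref{FH}). The second derivative in (\ref{FH}) equals $(a+b)/w$, the off-diagonal coupling in (\ref{modes}). It differs from $c_\perp^2$ because a transverse compression has $\delta B/B=\delta n/n$.

With $X=k_xv_x$ and $Z=k_zv_z$, the quadratic form of the matrix on the right of (\ref{modes}) is
\begin{equation}
a(X+Z)^2+2b(X+Z)X+dX^2+BHk_z^2v_x^2 .
\end{equation}
The last term is nonnegative, and it disappears as $k_z\to0$ at fixed $k_x$, $X$ and $Z$. Hence $\omega^2\geqslant0$ in all directions if and only if the matrix $Q=\left(\begin{smallmatrix}a&b\\b&d\end{smallmatrix}\right)$ is positive semidefinite. We call such a state stable. The instability with $\det Q<0$ is the one studied in \cite{RW}.

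\subsection{A sum rule and a lower bound for the speed of sound}

The generator of isotropic compressions is $D=3n\partial_n+2B\partial_B$. We describe the response to them by
\begin{equation}\label{Kh}
K=\tfrac13\,n\,D\mu,\qquad h=\tfrac12\,B\,DH .
\end{equation}
For a fluid without magnetization, $K$ is the bulk modulus and $h=B^2$. We assume $9K+4h>0$. We will show that
\begin{equation}\label{sumrule}
(w+BH)\,c_\perp^2=h+\tfrac14\left(3K+w\,c_\parallel^2\right),
\end{equation}
and that \emph{a state is stable if and only if}
\begin{equation}\label{floor}
c_\parallel^2\geqslant\frac{9K^2}{w\,(9K+4h)},\qquad\text{or equivalently}\qquad c_\perp^2\geqslant\frac{(3K+2h)^2}{(w+BH)(9K+4h)} .
\end{equation}

The definitions give $3a+2b=3K$ and $3b+2d=2h$. Solving for $b$ and $d$,
\begin{equation}\label{bd}
b=\tfrac32(K-a),\qquad d=h-\tfrac94(K-a).
\end{equation}
It follows that $a+2b+d=h+(3K+a)/4$, which is (\ref{sumrule}), and that
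\begin{equation}\label{det}
4\det Q=(9K+4h)\,a-9K^2 .
\end{equation}
The form $Q$ takes the positive value $9K+4h$ on the vector $(3,2)$. It is therefore positive semidefinite exactly when $\det Q\geqslant0$. This is the first inequality in (\ref{floor}), and (\ref{sumrule}) converts it into the second.

These relations are useful because $K$ and $h$ can be controlled independently of the SOS. While $a$, $b$ and $d$ jump at the Landau thresholds, we show in Sec.~IV that $K$ and $h$ are continuous in hadronic matter of fixed composition, and are known exactly in scale-invariant matter.

\subsection{The speed of sound in a domain phase}

A homogeneous state may lower its energy by separating into locally neutral layers parallel to the field. The layers have different $n$ and $B$, but common $\mu$, $H$ and $P_\perp$. In the bulk limit the wall energy is negligible. The equilibrium energy at given mean $n$ and $B$ is then the convex envelope $\bar\epsilon$, that is, the largest convex function below $\epsilon(n,|B|)$. We assume that $\epsilon$ is continuous and bounded below, and we speak of a domain phase when $\bar\epsilon<\epsilon$.

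The equilibrium SOS is obtained by using $\bar\epsilon$ in (\ref{thermo})--(\ref{speeds}). It describes waves that are long compared with the domains and slow compared with their relaxation. A convex function has a second-order Taylor expansion almost everywhere \cite{EG}, and all statements about equilibrium speeds refer to such points. Since $\bar\epsilon$ is convex and even in $B$, it has $H\geqslant0$ and satisfies (\ref{floor}). The case $H=0$ with $B\neq0$ corresponds to spontaneous magnetization.

We now show that \emph{both inequalities in (\ref{floor}) are equalities in a domain phase}. Suppose that $\bar\epsilon<\epsilon$ at a point where the Hessian of $\bar\epsilon$ is positive definite, and let $\Lambda$ be the tangent plane there. On a small disk around the point, $\epsilon-\Lambda$ has a positive lower bound by continuity. On the boundary of the disk, $\bar\epsilon-\Lambda$ has a positive lower bound, and convexity extends this bound to the whole exterior. Thus $\Lambda+\delta\leqslant\epsilon$ everywhere for some $\delta>0$. This implies $\Lambda+\delta\leqslant\bar\epsilon$, which is false at the point of tangency. Hence $\det Q=0$, and (\ref{det}) gives the claim.

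\section{The role of the Landau levels in the speed of sound}

\subsection{The height of the de Haas-van Alphen peaks}

Consider a Dirac species with mass $m$, charge of magnitude $q$ and $g$ colors. Write $E=\sqrt{p^2+m^2}$ and $\beta=p/E$. The number density at Fermi momentum $p$ is
\begin{equation}\label{nu}
\nu(p,B)=\frac{g(2qB)^{3/2}}{4\pi^2}S(x),\qquad S(x)=\sqrt x+2\sum_{1\leqslant l<x}\sqrt{x-l},\qquad x=\frac{p^2}{2qB}.
\end{equation}
Its inverse satisfies $p(\lambda^3n,\lambda^2B)=\lambda\,p(n,B)$, so the filling $x$ is invariant under $D$. For this species alone,
\begin{equation}\label{f}
c_\parallel^2=\beta^2f(x),\qquad f(x)=\frac{\partial\ln p}{\partial\ln n}=\frac{S(x)}{2xS'(x)} .
\end{equation}
The function $f$ equals $1$ in the LLL and falls to zero just above each positive integer. We will prove that
\begin{equation}\label{ceiling}
f(x)\leqslant f_{\max}(x)\equiv\frac1{\max\{1,\;3-\gamma/\sqrt x\}},\qquad \gamma=-\tfrac32\zeta(\tfrac12)=2.1905\ldots,
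\end{equation}
and that $\gamma$ cannot be replaced by a smaller constant.

As in \cite{DE}, we express the Landau sums through the Hurwitz zeta function. Write $x=N+u$, with $N$ an integer and $0<u\leqslant1$, and set $\phi(x)=\zeta(-\frac12,u)$. This function is periodic, has zero mean and is H\"older continuous with exponent $1/2$. Within a period,
\begin{equation}\label{phi}
\phi'=\tfrac12\zeta(\tfrac12,u),\qquad \phi''=-\tfrac14\zeta(\tfrac32,u)\leqslant-\tfrac14\zeta(\tfrac32).
\end{equation}
At the integers, where derivatives are taken from the left, $\phi=-\phi_0$ with $\phi_0=|\zeta(-\frac12)|=0.20788\ldots$. Concavity and the zero mean imply $|\phi|\leqslant\phi_0$. The integral of $\phi$ over any interval is then at most $\phi_0/2$ in magnitude. By the second mean value theorem,
\begin{equation}\label{mvt}
\left|\int_{y_1}^{y_2}F\phi\,dy\right|\leqslant\tfrac12\phi_0F(y_1)\qquad\text{for $F$ positive and decreasing.}
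\end{equation}

For $s=\pm\frac12$ we use the representation \cite{DLMF}
\begin{equation}
\zeta(s,x)=\frac{x^{1-s}}{s-1}+\frac{x^{-s}}2+\frac1{\Gamma(s)}\int_0^\infty\left(\frac1{e^t-1}-\frac1t+\frac12\right)t^{s-1}e^{-xt}dt .
\end{equation}
The bracket lies between $0$ and $t/12$, so the last term is $\theta s\,x^{-s-1}/12$ with $0<\theta<1$. Since $\sum_{1\leqslant l<x}(x-l)^{-s}=\zeta(s,u)-\zeta(s,x)$, we obtain
\begin{equation}\label{S}
S=\tfrac43x^{3/2}+2\phi+\frac{\theta_1}{12\sqrt x},\qquad 2S'=4\sqrt x+4\phi'-\frac{\theta_2}{12x^{3/2}},
\end{equation}
\begin{equation}\label{S2}
3S-2xS'=6\phi-4x\phi'+\frac{\theta_3}{3\sqrt x},\qquad 0<\theta_j<1 .
\end{equation}

For $x\leqslant1$ the bound (\ref{ceiling}) is an equality. For $x>1$ put $k=3-\gamma/\sqrt x$, which satisfies $0.809<k<1.1\,x$, and note that $\gamma=-3\phi'(1)$. Then
\begin{eqnarray}
2xS'-kS&\geqslant&4x\,[\phi'(u)-\phi'(1)]-2k\,\phi(u)-\tfrac13\nonumber\\
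&\geqslant&(1-u)\left[\zeta(\tfrac32)\,x-|\zeta(\tfrac12)|\,k\right]+\left[2\phi_0k-\tfrac13\right].
\end{eqnarray}
The second line uses (\ref{phi}) and the fact that $\phi$ lies below its tangent at $u=1$. The first bracket is positive because $\zeta(\frac32)>2.6$ and $|\zeta(\frac12)|<1.5$. The second is positive because $2\phi_0k>0.336$. This proves (\ref{ceiling}). At large integers, (\ref{S}) gives $1/f=3-\gamma/\sqrt x+O(x^{-3/2})$, so the constant is optimal.

\subsection{The energy and the magnetization}

The kinetic energy density of the species is
\begin{equation}\label{e}
e(n,m,B)=\int_0^nE\big(p(n',B)\big)\,dn'=\max_p\,[\,nE(p)-\Pi(p,B)\,],\qquad \Pi=\int_0^p\nu\,\beta\,dp' .
\end{equation}
Changing variables to $y=p'^2/2qB$, its magnetization $-\partial e/\partial B$ becomes
\begin{equation}\label{M}
M=\frac{gq^2B}{2\pi^2}\int_0^x\beta(y)\,G'(y)\,dy,\qquad G(x)=\int_0^x\frac{3S-2yS'}{2\sqrt y}\,dy,
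\end{equation}
where $\beta(y)=\sqrt{y/(y+y_m)}$ and $y_m=m^2/2qB$.

For $x\leqslant1$ we have $G=x$. From (\ref{S2}), $G'=-2(\sqrt y\,\phi)'+4\phi/\sqrt y+\theta_3/(6y)$. Integrating from $1$ and using (\ref{mvt}), we find
\begin{equation}\label{G}
|G(x)+2\sqrt x\,\phi(x)|\leqslant1+\tfrac16\ln x\quad(x\geqslant1),\qquad |G(x)|\leqslant\tfrac32\sqrt x\quad(x\geqslant0).
\end{equation}

We will need three estimates as $B\to0$. Let $L=|\ln B|$, with $B$ measured in a fixed unit.

(i) Uniformly in $m$ and for bounded $n$,
\begin{equation}\label{est1}
e(n,m,B)-e(n,m,0)=O(B^2L).
\end{equation}
Indeed,
\begin{equation}
\Pi(p,B)-\Pi(p,0)=\frac{gq^2B^2}{2\pi^2}\int_0^x\frac{S(y)-\frac43y^{3/2}}{\sqrt{y+y_m}}\,dy .
\end{equation}
The range $y<1$ contributes $O(1)$ to the integral. By (\ref{S}) and (\ref{mvt}), the rest contributes $O(L)$. The maximum in (\ref{e}) carries this bound over to $e$.

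(ii) Let $n$, and $m$ if it is nonzero, stay in compact subsets of $(0,\infty)$. Then $p$, $\partial e/\partial n$ and (for $m>0$) $\partial e/\partial m$ differ from their zero-field values by $O(B^{3/2})$. To see this, note that $S-\frac43x^{3/2}$ is bounded, so $p(n',B)^3-p(n',0)^3=O(B^{3/2})$ uniformly in $n'$. Hence
\begin{equation}\label{est2}
|p(n',B)-p(n',0)|\leqslant CB^{3/2}\,n'^{-2/3}.
\end{equation}
This bound is integrable at $n'=0$, and the claim follows from $\partial e/\partial n=E$ and $\partial e/\partial m=\int_0^n(m/E)\,dn'$.

(iii) Under the same conditions,
\begin{equation}\label{est3}
M=-A\sqrt B\,\phi(x)+O(BL),\qquad A=\frac{gq^{3/2}\beta p}{\sqrt2\,\pi^2}>0 .
\end{equation}
For $m=0$ this is immediate from (\ref{G}). For $m>0$, integrating (\ref{M}) by parts leaves the additional integral $\int_0^xG\beta'dy$. Its part containing $\phi$ is bounded by (\ref{mvt}), because $2\sqrt y\,\beta'=y_m(y+y_m)^{-3/2}$ is decreasing and at most $y_m^{-1/2}$. The remainder is $O(L)$ by (\ref{G}), since $\beta'\geqslant0$ and $\int\beta'dy\leqslant1$.

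\subsection{The dominance of domain phases at weak fields}

We now fix $n$ and consider a mean-field mixture,
\begin{equation}\label{model}
\epsilon(n,B)=\min_\xi{\cal E}(\xi,B),\qquad {\cal E}(\xi,B)=\sum_ie_i\big(n_i(\xi),m_i(\xi),B\big)+V(\xi)+\frac{B^2}2 .
\end{equation}
The variables $\xi$ range over a compact set. They are the scalar fields and the particle fractions left free by neutrality, so the minimization imposes the gap equations and beta equilibrium. The functions $n_i$, $m_i$ and $V$ are smooth, and at least one of the finitely many species is charged.

We assume that at $B=0$ the minimum is reached at a single interior point $\xi_0$, with positive definite Hessian and all $n_i>0$. Each mass is either identically zero or positive at $\xi_0$.

We will prove that \emph{the fraction of the interval $[B_0,2B_0]$ on which the homogeneous state is the equilibrium state is $O(B_0^{1/8})$ as $B_0\to0$}. For a single dHvA frequency in a rigid metal, the spreading of the domains over the period is known \cite{Shoenberg}. Here the frequencies are arbitrary, and the composition and masses respond to the field. We have not optimized the exponent.

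First we locate the minimum. By (\ref{est1}),
\begin{equation}\label{flat}
\epsilon(n,B)-\epsilon(n,0)=O(B^2L),
\end{equation}
and every minimizer $\xi(B)$ tends to $\xi_0$. By (ii), the gradient of ${\cal E}(\cdot,0)$ at $\xi(B)$ is $O(B^{3/2})$. The Hessian is nondegenerate, so $\xi(B)-\xi_0=O(B^{3/2})$. The fillings of the charged species are therefore
\begin{equation}\label{phases}
x_i=\frac{r_i}B+O(B^{1/2}),\qquad r_i=\frac{p_{i0}^2}{2q_i},
\end{equation}
where the subscript $0$ denotes zero-field values.

Next, suppose that $\epsilon(n,B)=\bar\epsilon(n,B)$. There is then a slope $H$ such that
\begin{equation}
\epsilon(n,B')\geqslant\epsilon(n,B)+H(B'-B)\qquad\text{for all }B' .
\end{equation}
Taking $B'=0$ and $B'=2B$, and using (\ref{flat}), gives $H=O(BL)$. On the other hand, the differentiable function ${\cal E}(\xi(B),B')$ lies above the same line and touches it at $B'=B$. Hence $H=B-\sum_iM_i$. Comparison with (\ref{est3}) yields $\sum_iA_i\phi(x_i)=O(\sqrt B\,L)$. With (\ref{phases}) and the H\"older continuity of $\phi$, this becomes
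\begin{equation}\label{small}
|\Psi(1/B)|\leqslant CB^{1/4},\qquad \Psi(t)=\sum_iA_{i0}\,\phi(r_it).
\end{equation}

Finally, we measure the set on which (\ref{small}) can hold. The points where some $r_it$ is an integer divide the range $1/(2B_0)\leqslant t\leqslant1/B_0$ into $O(1/B_0)$ intervals. All the $A_{i0}$ are positive, so on each interval (\ref{phi}) gives
\begin{equation}
\Psi''\leqslant-\kappa,\qquad \kappa=\tfrac14\zeta(\tfrac32)\sum_iA_{i0}r_i^2>0 .
\end{equation}
Each interval thus contains at most two monotone branches. Along a branch, $\Psi$ changes by at least $\kappa(\Delta t)^2/2$ over a length $\Delta t$. The set where $|\Psi|\leqslant\delta$ therefore has length at most $4\sqrt{\delta/\kappa}$ in each interval. With $\delta=O(B_0^{1/4})$, it fills a fraction $O(B_0^{1/8})$ of the range of $t$. The Jacobian of $t=1/B$ varies only by a factor of $4$, which completes the proof.

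By Sec.~II\,C, the equilibrium speeds saturate (\ref{floor}) outside this exceptional set.

\section{The SOS bounds inside a magnetized hybrid neutron star}

\subsection{The SOS at low densities: Hadronic matter}

We take the nonlinear Walecka model for neutrons, protons and electrons used in \cite{FH}, without anomalous magnetic moments. It has the form (\ref{model}), with nucleon mass $m_N-g_\sigma\sigma>0$ and $V=V_\sigma(\sigma)+V_{\rm vec}$. The vector-meson energy $V_{\rm vec}$ is quadratic in the densities. The result of Sec.~III\,C applies wherever the zero-field minimum has the properties assumed there.

Consider now homogeneous states and waves that are too fast for weak reactions to change the composition. Then $w=\sum_in_iE_i+2V_{\rm vec}$, $Dp_i=p_i$ and $Dx_i=0$. Applying $D$ to $\mu=w/n$ and to (\ref{M}), we find
\begin{equation}\label{KH}
K=\sum_i\frac{n_i\,(p_i^2+m_iDm_i)}{3E_i}+2V_{\rm vec},
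\end{equation}
\begin{equation}\label{hH}
h=B^2-\sum_{i=p,e}\frac{q_i^2B^2}{2\pi^2}\int_0^{x_i}\left[\beta_i+\frac{\beta_i-\beta_i^3}2\left(1-\frac{Dm_i}{m_i}\right)\right]G'(y)\,dy .
\end{equation}
The derivative $Dm_i$ follows from the gap equation of the compressed state,
\begin{equation}
V_\sigma'(\sigma)=g_\sigma\lambda^3\sum_{i=n,p}\int_0^{n_i}\frac{m_i\,dn'}{\sqrt{\lambda^2p_i(n',B)^2+m_i^2}} .
\end{equation}
The derivatives of this equation with respect to $\lambda$ and $\sigma$ are continuous in $n$ and $B$. Hence, at a nondegenerate minimum in $\sigma$, both $K$ and $h$ are continuous across the Landau thresholds. The bound (\ref{floor}) is then continuous as well. Moreover, (\ref{sumrule}) shows that the two speeds jump in the same direction:
\begin{equation}
\Delta c_\perp^2=\tfrac14(1-v_A^2)\,\Delta c_\parallel^2 .
\end{equation}

At weak fields, (\ref{est2}) shows that $K$ and $w$ differ from their zero-field values by $O(B^{3/2})$. Since $\beta_i$ and $\beta_i^3$ are monotone, (\ref{G}) and an integration by parts give $h=O(B^{3/2})$. If the zero-field speed $c_0$ at fixed composition is positive, every stable homogeneous state therefore has
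\begin{equation}\label{hadfloor}
c_\parallel^2\geqslant c_0^2-O(B^{3/2}).
\end{equation}
By contrast, $a$ is the sum of $\sum_{i=p,e}n_iE_i\beta_i^2f(x_i)$ and continuous terms. Just above a threshold, the homogeneous $c_\parallel^2$ lies below $c_0^2$ by an amount that remains finite as $B\to0$. At sufficiently weak fields all these dips are unstable. This agrees with the instabilities found in \cite{RW}, and (\ref{hadfloor}) limits the part of each dip that can survive.

\subsection{The SOS at intermediate densities: Scale-invariant quark matter}

We call the matter scale invariant if, for some bag constant ${\cal B}$,
\begin{equation}\label{scale}
\epsilon(\lambda^3n,\lambda^2B)-{\cal B}=\lambda^4\,[\epsilon(n,B)-{\cal B}].
\end{equation}
Massless quarks and electrons satisfy (\ref{scale}) for any number of Landau levels, at fixed composition or in beta equilibrium. This includes the MDCDW phase in the approximation used for its SOS in \cite{FH}, where the condensate magnitude is neglected and the modulation drops out. Interactions that introduce no scale are also allowed. The envelope $\bar\epsilon$ inherits (\ref{scale}), because the scaling acts linearly on $(n,B)$.

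Equation (\ref{scale}) gives $D\mu=\mu$ and $DH=2H$, that is, $K=w/3$ and $h=BH$. The sum rule (\ref{sumrule}) and the stability condition (\ref{floor}) become
\begin{equation}\label{conf}
c_\perp^2=v_A^2+\frac{(1-v_A^2)(1+c_\parallel^2)}4,\qquad c_\parallel^2\geqslant\frac{1-v_A^2}{3+v_A^2}.
\end{equation}

Causality requires $c_\parallel\leqslant1$, and it imposes nothing more at oblique angles. To check this, set $\vec k=(\sin\vartheta,0,\cos\vartheta)$. The difference between the left and right matrices in (\ref{modes}), divided by $w$, is
\begin{equation}
\begin{pmatrix}1-\frac14(1+c_\parallel^2)\sin^2\vartheta&-\frac14(1-c_\parallel^2)\sin2\vartheta\\[2pt]-\frac14(1-c_\parallel^2)\sin2\vartheta&1-c_\parallel^2\cos^2\vartheta\end{pmatrix}.
\end{equation}
For $0\leqslant c_\parallel^2\leqslant1$, the diagonal entries are at least $1/2$ and $1-c_\parallel^2$. The square of the off-diagonal entry is at most $(1-c_\parallel^2)^2/16$. The matrix is thus positive semidefinite, and no phase velocity exceeds $1$. Together with (\ref{conf}), this proves that (\ref{main}) is necessary and sufficient for stability and causality. In particular,
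\begin{equation}\label{excess}
c_\perp^2-\frac13\geqslant\frac{v_A^2\,(5+3v_A^2)}{3\,(3+v_A^2)} .
\end{equation}

Both ends of (\ref{main}) are realized. In the LLL, $c_\parallel^2=1$ and $c_\perp^2=(1+v_A^2)/2$. The vanishing transverse value reported in \cite{FH,Ferraris} is that of the coupling $(a+b)/w$, which by (\ref{bd}) equals $(1-c_\parallel^2)/2$. This identity also explains why the two quantities (\ref{FH}) oscillate in opposite directions for massless quarks.

The lower end is realized in the domain phases, whose EOS can be written explicitly. If two states coexist at $(\mu,H)$, their scaled copies coexist at $(\lambda\mu,\lambda^2H)$. Along each coexistence line we then have $H=C_2\mu^2$ and $P_\perp=C_4\mu^4-{\cal B}$, with constant $C_2$ and $C_4$. Therefore
\begin{equation}\label{quartic}
P_\parallel(\mu,B)=C_4\mu^4-C_2B\mu^2-{\cal B},\qquad c_\parallel^2=\frac{2C_4\mu^2-C_2B}{6C_4\mu^2-C_2B}=\frac{1-v_A^2}{3+v_A^2}.
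\end{equation}
The SOS does not vanish in this mixed phase, because the flux is a second conserved quantity shared between the domains.

For free massless particles the upper bound can be lowered. At a homogeneous equilibrium state, the energy at fixed composition lies above $\bar\epsilon$ and touches it, so its second derivative in $n$ is at least that of $\bar\epsilon$. With $w_i=n_ip_i$ and $w=\sum_iw_i$, Eq.~(\ref{ceiling}) gives
\begin{equation}\label{window}
\frac{1-v_A^2}{3+v_A^2}\leqslant c_\parallel^2\leqslant\sum_i\frac{w_i}w\,f(x_i)\leqslant\sum_i\frac{w_i}w\,f_{\max}(x_i).
\end{equation}

As an illustration, take the values considered in \cite{FH}: $B=10^{18}$ G and a quark chemical potential of $320$ MeV. We evaluate the bounds approximately, using $H\simeq B$ and the zero-field Fermi momenta $p_u\simeq273$ MeV, $p_d\simeq343$ MeV and $p_e\simeq70$ MeV. Then $v_A^2\simeq0.16$, $x_u\simeq9.5$, $x_d\simeq30$ and $w_d/w\simeq0.71$, so that
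\begin{equation}
0.265\lesssim c_\parallel^2\lesssim0.40,\qquad 0.427\lesssim c_\perp^2\lesssim0.455 .
\end{equation}
Just above a $d$-quark threshold $f(x_d)$ vanishes, and the homogeneous calculation gives $c_\parallel^2\lesssim0.13$. That state is unstable, so domains occur already at this field.

We can also bound the net stiffening produced by the longitudinal peaks. Differentiating (\ref{scale}) at $\lambda=1$ gives $\epsilon-3P_\parallel=4{\cal B}+2BH$. For two homogeneous states of free massless particles at the same $B$, this identity and (\ref{G}) imply
\begin{equation}\label{net}
\Delta P_\parallel-\tfrac13\Delta\epsilon=\tfrac23B\,\Delta M,\qquad |M|\leqslant\frac{3B}{4\pi^2}\sum_ig_iq_i^2\sqrt{x_i}.
\end{equation}
In the example, $\frac23B|M|\lesssim1.5$ MeV/fm$^3$, whereas $w\simeq260$ MeV/fm$^3$. The peaks thus change the longitudinal pressure very little.

\subsection{The SOS at high densities: The approach to the conformal limit}

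Consider neutral, beta-equilibrated matter made of free massless $u$ and $d$ quarks and electrons. By (\ref{scale}), the limit $n\to\infty$ at fixed $B$ is equivalent to $B\to0$ at fixed $n$. The zero-field energy is strictly convex in the electron fraction and has a nondegenerate interior minimum, so Sec.~III\,C applies.

The homogeneous $c_\parallel^2$ does not converge to $1/3$. Just above every $d$-quark threshold it is at most $(1-w_d/w)/3+o(1)$, which is about $0.1$. The WFA removes these dips by dropping the oscillating terms.

The equilibrium speeds do converge. To show this, we first check that $v_A\to0$. At fixed $n$, the function $\epsilon-{\cal B}$ has a positive minimum over $B$. By scaling, $\epsilon-{\cal B}\geqslant Cn^{4/3}$ with $C>0$, and this convex bound also holds for $\bar\epsilon$. The slope $H$ of the convex function $\bar\epsilon$ stays bounded as $B\to0$, so $BH\to0$. The relation $3w+2BH=4(\bar\epsilon-{\cal B})$ then keeps $w$ away from zero, and $v_A\to0$.

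By (\ref{phases}), all the $x_i$ tend to infinity. Both ends of (\ref{window}) therefore tend to $1/3$, as does the domain value (\ref{quartic}). With (\ref{conf}), we conclude that $c_\parallel^2$ and $c_\perp^2$ tend to $1/3$, with no smoothing of the Landau sums.

Moreover, outside a fraction $O(n^{-1/12})$ of the densities between $n$ and $2n$, the speeds are given exactly by
\begin{equation}\label{asym}
c_\parallel^2=\frac{1-v_A^2}{3+v_A^2}=\frac13-\frac49v_A^2+O(v_A^4),\qquad
c_\perp^2=\frac{(1+v_A^2)^2}{3+v_A^2}=\frac13+\frac59v_A^2+O(v_A^4).
\end{equation}
A conformal fluid without magnetization would have $1/3$ and $1/3+\frac23v_A^2$. At $T=0$, Landau quantization thus changes the leading magnetic correction to both speeds, however many levels are occupied.

\section{Concluding remarks}

We have found the exact range (\ref{main}) of sound speeds available to scale-invariant magnetized matter, together with states that realize its ends. This strengthens the conclusion of \cite{FH} that a magnetic field can raise the SOS above the conformal limit. For the transverse wave the excess (\ref{excess}) follows from stability alone and does not require a dominant LLL. If the hadronic layer is subconformal, the transverse profile of the hybrid model with massless quarks is non-monotonic, and it returns to $1/3$ from above.

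Along the field the effect is more limited. The peaks obey (\ref{window}), the deep dips are replaced by domain phases, and at high densities these phases occupy almost the whole density range. In view of (\ref{net}), the peaks should not be taken as evidence for the stiffness needed by $2M_\odot$ stars. We have not computed stellar masses, for which the stress of the field must also be included.

The bounds (\ref{floor}) require only a single conducting fluid with an EOS $\epsilon(n,B)$, while (\ref{main}) also requires (\ref{scale}). Quark masses, pairing gaps and the running of the couplings shift $K$ and $h$. One must then use (\ref{floor}), and at small $v_A$ these shifts can outweigh the excess (\ref{excess}). An MDCDW condensate of finite magnitude also has a phonon, which is not contained in (\ref{modes}). Finally, the limits in Secs.~III\,C and IV\,C are taken at $T=0$, with sharp Landau levels and no wall energy. In a star they apply only while thermal and collisional broadening remain small compared with the level spacing.

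\end{document}
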